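\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ff}{\mathfrak f}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\title{Posh pairs and Frobenius lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
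Let $W$ be an irreducible complex reflection group. Stack and Williams
determined the degrees and isomorphism types of the faithful $W$-stable
homogeneous systems of parameters (hsops), which they call \emph{posh}.
Their proof relies on rational Cherednik algebras, the freeness theorem for
Hecke algebras, and computer calculation. We reprove the full classification
without any of these. The main ingredient is an explicit hsop of prime degree
$\ell$, a sum of $\ell$th powers of roots, which reduces modulo $\ell$ to the
Frobenius map.
\end{abstract}

\maketitle

\section{Introduction}

Let $W\subseteq\GL(V)$ be a nontrivial irreducible finite complex reflection
group of rank $r$, acting on $S=\Sym(V^*)=\bigoplus_p S_p$ with invariant
degrees $d_1\le\dots\le d_r$. We call the fixed hyperplane $H$ of a reflection
a \emph{mirror}, write $W_H$ for its pointwise stabilizer, and put
\[
 h=\frac1r\sum_H|W_H|.
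\]
This integer is the Coxeter number $d_r$ when $W$ is well-generated.

The traces of the elements of $W$ generate a field $K_W$, over which $V$ can be
realized~\cite{Benard}. Let $\zeta_n=e^{2\pi i/n}$, and let $\ff$ be minimal
with $K_W\subseteq\Q(\zeta_\ff)$. For $k$ prime to $\ff$, the automorphism
$\sigma_k\colon\zeta_\ff\mapsto\zeta_\ff^k$ acts on matrix entries and produces
the \emph{Galois twists} $V^{\sigma_k}$ and
$(V^*)^{\sigma_k}\cong V^{\sigma_{-k}}$. Since $\ff$ divides $|W|$, every twist
comes from some $k$ prime to $|W|$. For such $k$, twisting raises the
eigenvalues of each $w\in W$ to the $k$th power.

\subsection{Posh pairs}

We use the terminology of J.~Stack and N.~Williams~\cite{SW}.

\begin{definition}
An \emph{hsop} of degree $p>0$ is a subspace $\Theta\subseteq S_p$ of dimension
$r$ whose elements vanish simultaneously only at $0$. For a faithful
$W$-module $U$, the pair $(p,U)$ is \emph{posh} if some $W$-stable hsop of
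degree $p$ is isomorphic to $U$.
\end{definition}

The following results led up to the classification of posh pairs.
\begin{itemize}
\item M.~Haiman settled the case $W=S_n$ using explicit maps of prime
degree~\cite[Section~2.5]{Haiman}.
\item For well-generated $W$ and $p$ prime to $h$, I.~Gordon and
S.~Griffeth~\cite{GG} obtained the posh pair $(p,(V^*)^{\sigma_p})$ from
rational Cherednik algebras, extending work of Gordon~\cite{Gordon} and of
Y.~Berest--P.~Etingof--V.~Ginzburg~\cite{BEG}. Their argument needs the
freeness of the Hecke algebra of $W$; see~\cite{Etingof}.
\item Y.~Ito and S.~Okada~\cite[Theorem~1.4]{IO} proved that conditions (2),
(3) and (4) below are equivalent when $U=V^*$.
\end{itemize}
Our purpose is to give a short proof of the classification itself. We write
$e_i(X)$ for the fake degrees of a module $X$ (see Section~\ref{sec:cov}).

\begin{theorem}[{Stack--Williams~\cite[Theorem~1.6]{SW}}]\label{thm:main}
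Let $p$ be a positive integer and $U$ a faithful $W$-module of dimension $r$.
Put $a_i=e_i(U)$ and $b_i=e_i(U^*)$. These four conditions are equivalent.
\begin{enumerate}
\item $(p,U)$ is posh.
\item Some finite-dimensional graded $W$-module has character
\[
 w\longmapsto\frac{\det(1-q^pw\mid U)}{\det(1-qw\mid V^*)}.
\]
\item The reflections of $W$ act as reflections on $U$, and the products
\[
 \Cat^+(q)=\prod_{i=1}^r\frac{1-q^{p+b_i}}{1-q^{d_i}},\qquad
 \Cat^-(q)=\prod_{i=1}^r\frac{q^{a_i}-q^p}{1-q^{d_i}}
\]
are both polynomials.
\item One of the following holds:
\begin{enumerate}
\item $W=S_n$, $\gcd(p,n)=1$, and $U\cong V^*$;
\item $W=G(m,d,r)$ with $m\ge2$ (and $d=1$ if $r=1$), $\gcd(p,m)=1$, and
$U\cong(V^*)^{\sigma_p}$;
\item $W$ is exceptional, and for some $k$ prime to $|W|$ we have
$U\cong(V^*)^{\sigma_k}$ and $(p\bmod M)\in kR$, where $M$ and
$R\subseteq\Z/M\Z$ are given in Table~\ref{tab:main}.
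\end{enumerate}
\end{enumerate}
\end{theorem}

The exceptional table in~\cite{SW} has one row for each twist. The row for
$\sigma_k$ is the set $kR$, once $k$ is chosen prime to $|W|$ within its class
modulo $\ff$. Thus (4) is the same list as theirs.

\begin{example}\label{ex:h3}
For $H_3=G_{23}$ we have $K_W=\Q(\sqrt5)$, $M=10$ and $R=\{1,5,9\}$. The
nontrivial twist is $\sigma_7$, and $7R=\{3,5,7\}$. So both twists occur in
degree $5$.
\end{example}

\subsection{Frobenius lifts}

In characteristic $\ell$, the Frobenius map
$(x_i)\mapsto(x_i^\ell)$ is equivariant up to a twist and vanishes only at the
origin. We lift it to characteristic zero by an explicit formula.

\begin{theorem}\label{thm:frob}
If $p>0$ is prime to $2\ff\gcd(h,|W|)$, then $(p,(V^*)^{\sigma_p})$ is posh.
\end{theorem}

\begin{example}
Let $W$ be a Weyl group and $\ell\nmid h$ an odd prime. The map
\[
 F(x)=\sum_{\alpha>0}\alpha(x)^\ell\,\alpha^\vee
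\]
is equivariant. Since $\sum_{\alpha>0}\alpha(x)\alpha^\vee=hx$, its coordinates
in a basis of simple coroots are congruent to $hx_1^\ell,\dots,hx_r^\ell$
modulo $\ell$, so they span an hsop. For $F_4,E_6,E_7,E_8$ one may take
$\ell=h+1$. D.~Armstrong, V.~Reiner and B.~Rhoades~\cite[Section~2.5]{ARR}
remarked that they knew no simple construction in these cases.
\end{example}

When $\ell\nmid|W|$, equivariant lifts of Frobenius can be produced by
averaging. This idea is known from work on quotient singularities; see
M.~Zdanowicz~\cite{Zdanowicz} and K.~Hayashi~\cite[Theorem~4.7 and
Example~4.8]{Hayashi}. Frobenius powers also play the role of an hsop in the
work of J.~B.~Lewis, Reiner and D.~Stanton on $\GL_n(\mathbb F_q)$~\cite{LRS}.
Our formula sums over a class of reflections instead of averaging, so it also
applies to primes that divide $|W|$ but not $h$.

The proof of Theorem~\ref{thm:main} differs from that of~\cite{SW} in three
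places.
\begin{itemize}
\item Theorem~\ref{thm:frob} replaces the Gordon--Griffeth theorem. It does not
require $W$ to be well-generated, so it also replaces the scalar extensions in
rank two and the restriction from $E_8$ to $G_{31}$.
\item Two congruences, obtained by evaluating covariants at an eigenvector in
the manner of T.~A.~Springer~\cite{Springer}, prove $(3)\Rightarrow(4)$ for all
groups. They replace the fake-degree calculation for $G(m,d,r)$, the appeal
to~\cite{IO}, and the computer test of $128$ exceptional twists.
\item The eight remaining ``seed'' hsops, which \cite{SW} verifies with
Gr\"obner bases, follow from B\'ezout's theorem without coordinates.
\end{itemize}
For $(1)\Rightarrow(2)\Rightarrow(3)$ we follow the route of~\cite{SW}, and the
reduction to seeds by composition is also theirs. We include proofs of these
steps. Like~\cite{SW}, we use the Shephard--Todd classification and a theorem of
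I.~Marin and J.~Michel on reflection representations.

\subsection{Outline}
Section~\ref{sec:background} states the results that we quote.
Section~\ref{sec:frob} proves Theorem~\ref{thm:frob}, and
Section~\ref{sec:classification} proves Theorem~\ref{thm:main}.
Section~\ref{sec:questions} poses a question, and Appendix~\ref{sec:table}
contains the table.

\section{Background}\label{sec:background}

\subsection{Covariants}\label{sec:cov}

A \emph{covariant} with values in a $W$-module $X$ is an equivariant polynomial
map $V\to X$. By C.~Chevalley's theorem~\cite{Chevalley}, the covariants form a
free $S^W$-module of rank $\dim X$. The members of a homogeneous basis are
\emph{basic covariants}. Their degrees are the \emph{fake degrees} $e_i(X^*)$,
that is, the degrees in which $X^*$ occurs in the coinvariant algebra. In
particular $e_i(V)=d_i-1$. In the notation of Theorem~\ref{thm:main}, the basic
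covariants $V\to U^*$ have degrees $a_i$, and the basic covariants $V\to U$ have
degrees $b_i$.

Call a homogeneous covariant \emph{nonvanishing} if its only zero is the origin.
Then $(p,U)$ is posh exactly when there is a nonvanishing covariant $V\to U^*$
of degree $p$. Indeed, an hsop $\Theta\cong U$ gives the evaluation map
$V\to\Theta^*$. Conversely, the coordinates of a nonvanishing covariant are
linearly independent, since fewer than $r$ forms have a nontrivial common zero,
and so they span an hsop isomorphic to $U$.

\begin{lemma}\label{lem:values}
Let $\xi_i\colon V\to X$ be basic covariants, and let $v\in V$ have stabilizer
$W_v$. The vectors $\xi_i(v)$ span $X^{W_v}$. If $wv=\zeta v$, then
$w\,\xi_i(v)=\zeta^{\deg\xi_i}\xi_i(v)$.
\end{lemma}

\begin{proof}
Each $\xi_i(v)$ is fixed by $W_v$. Given $y\in X^{W_v}$, choose $f\in S$ equal
to $1$ at $v$ and to $0$ on the rest of the orbit $Wv$. The covariant
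$x\mapsto\sum_{g\in W}f(g^{-1}x)\,gy$ takes the value $|W_v|y$ at $v$, and it is
an $S^W$-combination of the $\xi_i$. The last claim follows from
$w\,\xi_i(v)=\xi_i(\zeta v)$.
\end{proof}

\subsection{Regular numbers}\label{sec:regular}

A positive integer $\delta$ is \emph{regular} if some $w\in W$ has an
eigenvector that lies on no mirror and whose eigenvalue has order $\delta$. The
\emph{codegrees} are $d_i^*=e_i(V^*)-1$. We use four standard facts.
\begin{itemize}
\item $W_v$ is generated by the reflections that fix $v$
(R.~Steinberg~\cite{Steinberg}).
\item If $\delta$ divides some $d_i$, then $\zeta_\delta$ is an eigenvalue of an
element of $W$ \cite[Theorem~3.4]{Springer}.
\item $\delta$ is regular if and only if it divides equally many degrees and
codegrees (G.~I.~Lehrer--Springer~\cite{LS}; see also~\cite{LM}).
\item $\sum_i(d_i+d_i^*)=rh$. If $W$ is well-generated, then its codegrees are
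the numbers $d_r-d_i$~\cite{OS}, so every divisor of $d_r$ is regular.
\end{itemize}

\subsection{Galois twists}

\begin{theorem}[{Marin--Michel~\cite[Theorem~1.2]{MM}}]\label{thm:MM}
A faithful irreducible $W$-module on which all reflections of $W$ act as
reflections is a Galois twist of $V$.
\end{theorem}

\begin{lemma}\label{lem:twist}
A faithful $r$-dimensional $W$-module $U$ on which all reflections of $W$ act as
reflections is a Galois twist of $V$, and hence of $V^*$.
\end{lemma}

\begin{proof}
Suppose that $U=U_1\oplus U_2$ with $W$ acting nontrivially on both summands.
Each reflection is nontrivial on exactly one summand, so the reflections fall
into two nonempty sets $T_1,T_2$, each closed under conjugation. Let $s\in T_1$
and $t\in T_2$. They commute, because $U$ is faithful. Their mirrors differ,
because $st$ is nontrivial on both summands and so is neither a reflection nor
the identity. Hence their root lines are orthogonal for an invariant Hermitian
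form. The root lines of $T_2$ therefore span a nonzero proper submodule of $V$,
a contradiction. So $U$ has just one nontrivial irreducible summand. By
Theorem~\ref{thm:MM} this summand is a twist of $V$, and by dimension it is $U$.
\end{proof}

We need two identities for a twist $X$ of $V$. The first is the formula of
P.~Orlik and L.~Solomon~\cite[Section~3]{OS}:
\begin{equation}\label{eq:OS}
 \frac1{|W|}\sum_{w\in W}\frac{\det(1-tw\mid X)}{\det(1-qw\mid V^*)}
 =\prod_{i=1}^r\frac{1-tq^{e_i(X^*)}}{1-q^{d_i}}.
\end{equation}
For the second, write the restriction of $X$ to $W_H$ as
$\bigoplus_i\det^{-j_{H,i}}$ with $0\le j_{H,i}<|W_H|$. The formula of
E.~A.~Gutkin~\cite{Gutkin} (see also \cite[Lemma~2.1]{Opdam}) states that
$\sum_ie_i(X)=\sum_{H,i}j_{H,i}$. For each $H$ exactly one $j=j_{H,i}$ is
nonzero, and passing to $X^*$ replaces it by $|W_H|-j$. Therefore
\begin{equation}\label{eq:sum}
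 \sum_{i=1}^r\bigl(e_i(X)+e_i(X^*)\bigr)=rh.
\end{equation}

\subsection{Composition}

The following device is used in~\cite{Haiman,SW}.

\begin{lemma}\label{lem:compose}
If $(p,(V^*)^\sigma)$ and $(p',(V^*)^\tau)$ are posh, then
$(pp',(V^*)^{\sigma\tau})$ is posh.
\end{lemma}

\begin{proof}
Let $F\colon V\to V^\sigma$ and $G\colon V\to V^\tau$ be nonvanishing covariants
of degrees $p$ and $p'$. Extend $\sigma$ to an automorphism of $\C$ and apply it
to the coefficients of $G$. This gives an equivariant map
$G^\sigma\colon V^\sigma\to V^{\sigma\tau}$ that vanishes only at $0$. Then
$G^\sigma\circ F$ is a nonvanishing covariant of degree $pp'$.
\end{proof}

\section{Frobenius lifts}\label{sec:frob}

\begin{lemma}\label{lem:reduce}
Let $\OO\subseteq\C$ be a local ring with maximal ideal $\mm$, and let
$c\in\OO$ be a unit. If $F_1,\dots,F_r\in\OO[x_1,\dots,x_r]$ are forms of degree
$\ell$ with $F_i\equiv cx_i^\ell\pmod\mm$, then their only common zero in $\C^r$
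is the origin.
\end{lemma}

\begin{proof}
Every monomial of degree $D=r(\ell-1)+1$ is divisible by some $x_i^\ell$. So
the linear map $(g_i)\mapsto\sum_ig_iF_i$, from $r$-tuples of forms of degree
$D-\ell$ to forms of degree $D$, is surjective modulo $\mm$. Its matrix thus has
a nonzero maximal minor, and the map is surjective over $\C$. In particular each
$x_i^D$ lies in the ideal $(F_1,\dots,F_r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frob}]
The identity map handles $p=1$, so by Lemma~\ref{lem:compose} we may assume that
$p=\ell$ is prime. Let $\OO$ be the localization of $\Z[\zeta_\ff]$ at a prime
above $\ell$, let $\mm$ be its maximal ideal, and put $\sigma=\sigma_\ell$. Then
$\sigma$ preserves $\OO$, and $\sigma(c)\equiv c^\ell\pmod\mm$ for $c\in\OO$.
The roots of unity in $\Q(\zeta_\ff)$ are the numbers $\lambda=\pm\zeta_\ff^j$.
Since $\ell$ is odd, they satisfy $\sigma(\lambda)=\lambda^\ell$. As $\OO$ is a
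principal ideal domain, the $W$-stable lattice $\sum_ww\OO^r$ is free, so we may
assume that $W\subseteq\GL_r(\OO)$.

\emph{Choice of a class.}
Let $C$ be the conjugacy class of a reflection $s$. By Schur's lemma,
\[
 \sum_{t\in C}(1-t)=h_C\cdot 1,\qquad\text{where }h_C\in\OO
 \text{ and }rh_C=|C|(1-\det s).
\]
We claim that some $h_C$ is a unit. If $\ell\nmid|W|$, this holds because $|C|$
and $1-\det s$ both divide $|W|$ in $\OO$. Otherwise $\ell\nmid h$. Since
$\sum_{t\in W_H}(1-\det t)=|W_H|$ for each mirror $H$, we have $\sum_Ch_C=h$, so
the $h_C$ do not all lie in $\mm$. Fix a class $C$ with $h_C$ a unit, and fix
$s\in C$.

\emph{The map.}
The rank-one matrix $1-s$ factors as $u\alpha$, with a column vector $u$ and a
row vector $\alpha$ over $\OO$. An element $z$ of the centralizer $Z$ of $s$
satisfies $zu=\lambda u$ and $\alpha z^{-1}=\lambda^{-1}\alpha$ for a root of
unity $\lambda\in\Q(\zeta_\ff)$. Define
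\begin{equation}\label{eq:F}
 F(x)=\sum_{wZ\in W/Z}\alpha(w^{-1}x)^\ell\;\sigma(wu).
\end{equation}
Replacing $w$ by $wz$ multiplies a summand by $\lambda^{-\ell}\sigma(\lambda)=1$,
so $F$ is well defined. Replacing $w$ by $gw$ in the sum shows that
$F(gx)=\sigma(g)F(x)$ for $g\in W$. Thus $F$ is a covariant $V\to V^\sigma$ of
degree $\ell$.

\emph{Reduction.}
We have $\alpha(w^{-1}x)\,wu=(1-wsw^{-1})x$. So modulo $\mm$, the $i$th
coordinate of $F$ is
\[
 F_i\equiv\sum_{t\in C}\bigl((1-t)x\bigr)_i^\ell
 \equiv\Bigl(\sum_{t\in C}(1-t)x\Bigr)_i^\ell=h_C^\ell x_i^\ell .
\]
By Lemma~\ref{lem:reduce}, $F$ is nonvanishing.
\end{proof}

\section{Classification of posh pairs}\label{sec:classification}

\subsection{Reduction to Galois twists}

\begin{proposition}\label{prop:reduction}
In Theorem~\ref{thm:main}, $(1)\Rightarrow(2)\Rightarrow(3)$, and (3) implies
that $U\cong(V^*)^{\sigma_k}$ for some $k$ prime to $|W|$.
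\end{proposition}

\begin{proof}
A basis of an hsop $\Theta\cong U$ is a regular sequence, so the Koszul complex
$S\otimes\bigwedge^\bullet\Theta$ is a graded equivariant resolution of the
finite-dimensional module $S/(\Theta)$. Its alternating character is the function
in (2); compare~\cite[Proposition~4.2]{BR}.

Assume (2), and let $s$ be a reflection. At $w=s$ and $q=1$, the denominator has
a zero of order $r-1$ and the numerator has a zero of order $\dim U^s$. So
$\dim U^s\ge r-1$, with equality because $U$ is faithful. This is the first
condition in (3), and by Lemma~\ref{lem:twist} that condition makes $U$ a twist.
By~\eqref{eq:OS} with $X=U$ and $t=q^p$, the multiplicity of the trivial
character in (2) is $\Cat^+$. Moreover,
\[
 \det(w\mid U)^{-1}\det(1-q^pw\mid U)=(-q^p)^r\det(1-q^{-p}w\mid U^*).
\]
So by~\eqref{eq:OS} with $X=U^*$ and $t=q^{-p}$, the multiplicity of $\det U$ is
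$\Cat^-$. Both products are therefore polynomials.
\end{proof}

\subsection{Two congruences}

In this subsection $U=(V^*)^{\sigma_k}$ with $k$ prime to $|W|$.

\begin{lemma}[{Springer~\cite[Section~4]{Springer}}]\label{lem:springer}
If $\delta$ is regular, then the $a_i$ and the $b_i$ can be indexed so that
$a_i\equiv-b_i\equiv k(1-d_i)\pmod\delta$ for all $i$.
\end{lemma}

\begin{proof}
Let $wv=\zeta v$, where $\zeta$ has order $\delta$ and $v$ lies on no mirror.
Then $W_v=1$. By Lemma~\ref{lem:values}, the eigenvalues of $w$ on $V^*$, $U$ and
$U^*$ are the $\zeta^{d_i-1}$, the $\zeta^{b_i}$ and the $\zeta^{a_i}$,
respectively. The second list consists of the $k$th powers of the first, and the
third consists of the inverses of the second.
\end{proof}

Let $R_\delta\subseteq\Z/\delta\Z$ be the set of residues that occur in the list
$1-d_1,\dots,1-d_r$ at least as often as the residue $1$ does.

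\begin{proposition}\label{prop:tests}
Suppose that $\Cat^+$ and $\Cat^-$ are polynomials.
\begin{enumerate}
\item[(a)] If $\delta$ is regular, then $(p\bmod\delta)\in kR_\delta$.
\item[(b)] Suppose that $r\ge2$, and that some $w\in W$ acts on a mirror $H$ as
a scalar $\zeta$ of order $\delta$. If $p\not\equiv k\pmod\delta$, then $\delta$
divides $rh$ and divides exactly one of the degrees.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By Lemma~\ref{lem:springer}, the numerator of $\Cat^+$ vanishes at
$\zeta_\delta$ to order $\#\{i:p\equiv k(1-d_i)\}$. The denominator vanishes to
order $\#\{i:1\equiv1-d_i\}$. The first order must be at least the second.

(b) Choose a nonzero $v\in H$ lying on no other mirror, so that $W_v=W_H$. The
$W_H$-fixed subspaces of $U^*\cong V^{\sigma_k}$ and $U\cong V^{\sigma_{-k}}$ are
Galois conjugates of $H$. They have dimension $r-1$, and $w$ acts on them as
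$\zeta^k$ and $\zeta^{-k}$. By Lemma~\ref{lem:values}, we may index so that
\[
 a_i\equiv k,\qquad b_i\equiv-k\pmod\delta\qquad(1\le i<r).
\]
Some basic invariant $f_j$ is nonzero at $v$, and
$f_j(v)=f_j(wv)=\zeta^{d_j}f_j(v)$. So $\delta\mid d_j$, and the numerators of
$\Cat^+$ and $\Cat^-$ both vanish at $\zeta$. If $p\not\equiv k$, only their last
factors can vanish there. Hence $a_r\equiv p$ and $b_r\equiv-p$, and $\delta$
divides $\sum_i(a_i+b_i)$, which is $rh$ by~\eqref{eq:sum}. Also, the numerator
of $\Cat^+$ then has a simple zero at $\zeta$, so $\delta$ divides only one
degree.
\end{proof}

\subsection{Infinite families}

\begin{proposition}\label{prop:infinite}
For $W=S_n$ and $W=G(m,d,r)$, we have $(3)\Rightarrow(4)\Rightarrow(1)$.
\end{proposition}

\begin{proof}
\emph{Symmetric groups.}
Here $V^*$ is the only twist, so we take $k=1$. The degrees are $2,\dots,n$, and
each prime $\ell\mid n$ is regular. In the list $-1,\dots,1-n$, the residue $1$
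modulo $\ell$ occurs $n/\ell$ times and the residue $0$ occurs $n/\ell-1$ times.
So (3) gives $\ell\nmid p$ by Proposition~\ref{prop:tests}(a).

Conversely, for a prime $\ell\nmid n$, consider Haiman's
covariant~\cite[Proposition~2.5.4]{Haiman}
\[
 F(x)_i=x_i^\ell-\frac1n\sum_{j=1}^nx_j^\ell
 \qquad\text{on }V=\{x\in\C^n:x_1+\dots+x_n=0\}.
\]
In the coordinates $x_1,\dots,x_{n-1}$ over $\Z_{(\ell)}$, we have
$F_i\equiv x_i^\ell\pmod\ell$. Lemmas~\ref{lem:reduce} and~\ref{lem:compose} now
give (1).

\emph{Monomial groups.}
The degrees of $G(m,d,r)$ are $m,2m,\dots,(r-1)m$ and $rm/d$. Assume (3), with
$U\cong(V^*)^{\sigma_k}$. If $r=1$ or $d=m$, then $W$ is well-generated and $m$
divides its largest degree, so $m$ is regular. We have $R_m=\{1\}$, except that
$R_m=\{\pm1\}$ for the dihedral group $G(m,m,2)$. That group is real, so $k$ and
$-k$ give the same twist. Thus Proposition~\ref{prop:tests}(a) gives (4).

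If $r\ge2$ and $d<m$, then $x_r=0$ is a mirror, and
$\diag(\zeta_m,\dots,\zeta_m,\zeta_m^{1-r})\in W$ acts on it as $\zeta_m$. Here
$rh=r(r-1)m+rm/d$, so if $m$ divides $rh$, it divides all $r\ge2$ degrees.
Proposition~\ref{prop:tests}(b) therefore gives $p\equiv k\pmod m$, and (4)
follows.

Conversely, when $\gcd(p,m)=1$, the map $x\mapsto(x_1^p,\dots,x_r^p)$ is a
nonvanishing covariant $V\to V^{\sigma_p}$.
\end{proof}

\subsection{Exceptional groups}

\begin{proposition}\label{prop:necessary}
For exceptional $W$, we have $(3)\Rightarrow(4)$.
\end{proposition}

\begin{proof}
Write $U\cong(V^*)^{\sigma_k}$ and $p\equiv k\nu\pmod M$. We must show that
$\nu\in R$.

For the $26$ well-generated groups, $M$ divides $d_r$. For $G_7$, $G_{11}$ and
$G_{19}$, it divides all the degrees and codegrees. In these $29$ cases $M$ is
regular, and the set $R$ in Table~\ref{tab:main} is exactly $R_M$. For example,
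the list for $E_7$ is $5,1,5,3,1,5,1$ modulo $6$, so $R_6=\{1,5\}$. Thus
Proposition~\ref{prop:tests}(a) applies.

For the other five groups we use the following divisors $\delta$ of $M$.
\[
\begin{array}{c|l|l}
 W&\text{regular $\delta$}&\text{non-regular $\delta$}\\\hline
 G_{12}&R_6=\{1,5\},\quad R_8=\{1,3\}&\\
 G_{13}&R_{12}=\{1,5\}&\delta=8,\quad rh=36\\
 G_{15}&&\delta=24,\quad rh=60\\
 G_{22}&R_{12}=\{1,5\},\quad R_{20}=\{1,9\}&\\
 G_{31}&R_{12}=\{1,5\},\quad R_{20}=\{1,9,13,17\}&
\end{array}
\]
Regularity and $rh$ are read from the degrees and codegrees, as in
Section~\ref{sec:regular}. Each regular $\delta$ gives $\nu\in R_\delta$. Each
non-regular $\delta$ is a degree, so some $w$ has an eigenvector with eigenvalue
$\zeta_\delta$. This vector lies on a mirror, and spans it because $r=2$. Since
$\delta\nmid rh$, Proposition~\ref{prop:tests}(b) gives $\nu\equiv1\pmod\delta$.
In each row, the solutions of these congruences modulo $M$ form the set $R$.
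\end{proof}

For the converse we use three observations about Table~\ref{tab:main}.
\begin{enumerate}
\item[(T1)] $M$ is even and divisible by $\ff$. It has the same prime factors as
$h=d_r$ if $W$ is well-generated, and the same prime factors as
$|W|=\prod_id_i$ otherwise.
\item[(T2)] If $\nu\in R$ is a unit modulo $M$, then $\sigma_\nu$ fixes $K_W$.
\item[(T3)] $R$ contains a nonunit only for $W=G_4,G_6,H_3,G_{27}$. For these
groups $M=h=\ell M'$, with $(\ell,M')=(3,2),(3,4),(5,2),(5,6)$ respectively, and
$R=\{1-d_1,\dots,1-d_r\}$. The nonunit is $0$ modulo $\ell$ and $1$ modulo $M'$.
\end{enumerate}

\begin{proposition}\label{prop:coprime}
Every pair in (4c) with $\gcd(p,M)=1$ is posh.
\end{proposition}

\begin{proof}
By (T2), $U\cong(V^*)^{\sigma_p}$. By (T1), Theorem~\ref{thm:frob} applies.
\end{proof}

\subsection{The seeds}

Let $W$, $\ell$ and $M'$ be as in (T3). The images of $G_4,G_6,H_3,G_{27}$ in
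$\operatorname{PGL}(V)$ are the alternating groups $A_4,A_4,A_5,A_6$,
respectively. The groups $H_3$ and $G_{27}$ permute their $15$ and $45$ mirrors
transitively. We also use that a finite group of automorphisms of a connected
complex manifold acts faithfully on the tangent space at any fixed point. In
particular, the point stabilizers of a finite group acting faithfully on $\PP^1$
are cyclic.

\begin{lemma}\label{lem:seeds}
If $k$ is prime to $|W|$ and $k\equiv\ell\pmod{M'}$, then
$(\ell,(V^*)^{\sigma_k})$ is posh.
\end{lemma}

\begin{proof}
Put $U=(V^*)^{\sigma_k}$, and index as in Lemma~\ref{lem:springer} with
$\delta=h$. Since $U$ has no invariants, the $a_i$ and $b_i$ are positive. So
each $a_i+b_i$ is a positive multiple of $h$, and~\eqref{eq:sum} forces
$a_i+b_i=h$. Hence the $a_i$ are the least positive representatives of $kR$, and
by (T3) one of them is $\ell$.

Let $\xi\colon V\to U^*$ be a basic covariant of degree $\ell$. Its zero set in
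$\PP(V)$ is $W$-stable. It lies in the union of the mirrors, since by
Lemma~\ref{lem:values} the basic covariants are linearly independent at every
other point.

\emph{The groups $G_4$ and $G_6$.}
The cubic $\xi$ has at most $3$ zeros on $\PP^1$, while each orbit of $A_4$ has
at least $4$ points. So $\xi$ is nonvanishing.

In rank three we use the following remark. A $W$-stable subset of $\PP^2$ that
lies in the union of the mirrors and is defined by forms of degree less than $15$
is finite. Otherwise it would contain one mirror, hence all of them, and the
defining forms would be zero. In particular, $\xi$ has finitely many zeros.

\emph{The group $G_{27}$.}
The coordinates of the quintic $\xi$ have no common factor, so two general linear
combinations of them have none either. By B\'ezout's theorem, $\xi$ has at most
$25$ zeros. The stabilizer in $A_6$ of a zero would therefore have order at least
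$15$. The maximal subgroups of $A_6$ are $A_5$, $S_4$ and
$(\Z/3)^2\rtimes\Z/4$~\cite{Atlas}, so this stabilizer would contain $A_4$ or
$(\Z/3)^2\rtimes\{\pm1\}$. Neither group has a faithful two-dimensional
representation, so neither fixes a point of $\PP^2$. Thus $\xi$ is nonvanishing.

\emph{The group $H_3$.}
By Example~\ref{ex:h3}, the $a_i$ are $1,5,9$ or $3,5,7$. Let $\eta$ be the basic
covariant of lowest degree $a\in\{1,3\}$. It spans the covariants of that degree,
so it is nonvanishing by Proposition~\ref{prop:coprime}. Let $Q$ be the quadratic
invariant, and consider the quintic covariants
\[
 F_t=\xi+t\,Q^{(5-a)/2}\eta\qquad(t\in\C).
\]
Their zeros lie in the set $Y=\{\xi\wedge\eta=0\}$. This set is $W$-stable, lies
in the union of the mirrors, and is defined in degree $5+a\le8$. So $Y$ is
finite. At a point of $Y$ with $Q\ne0$, at most one $F_t$ vanishes. On the smooth
conic $Q=0$ we have $F_t=\xi$, which has at most $10$ zeros there by B\'ezout's
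theorem. But each orbit of $A_5$ on this copy of $\PP^1$ has at least $12$
points, so $\xi$ has no zero on the conic. Thus $F_t$ is nonvanishing for all but
finitely many $t$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:reduction}, \ref{prop:infinite}, \ref{prop:necessary}
and~\ref{prop:coprime} leave only the implication $(4)\Rightarrow(1)$ for
exceptional $W$ with $\gcd(p,M)>1$. In this case (T3) gives $\ell\mid p$ and
$p\equiv k\pmod{M'}$. Write $p=\ell^ep'$ with $e\ge1$ and $\gcd(p',M)=1$. By the
Chinese remainder theorem, there are $k_1,\dots,k_e$ prime to $|W|$ with
\[
 k_j\equiv\ell\pmod{M'}\quad\text{for all }j,\qquad
 p'k_1\cdots k_e\equiv k\pmod\ell.
\]
Then $p'k_1\cdots k_e\equiv k\pmod M$. The pair $(p',(V^*)^{\sigma_{p'}})$ is posh
by Theorem~\ref{thm:frob} and (T1), and each $(\ell,(V^*)^{\sigma_{k_j}})$ is posh
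by Lemma~\ref{lem:seeds}. By Lemma~\ref{lem:compose}, so is
$(p,(V^*)^{\sigma_k})$.
\end{proof}

\section{Further questions}\label{sec:questions}

The twists in Lemma~\ref{lem:seeds} come from exactly those automorphisms of
$\Q(\zeta_M)$ that induce Frobenius modulo a prime above the ramified prime
$\ell$. This suggests that the seeds may be Frobenius lifts as well.

\begin{problem}
Extend formula~\eqref{eq:F} to ramified primes, and find a proof of
$(3)\Rightarrow(1)$ that does not use the Shephard--Todd classification.
\end{problem}

\clearpage
\appendix
\section{Classification table}\label{sec:table}

The degrees, codegrees and fields in Table~\ref{tab:main} are standard; see the
tables of~\cite{BMR}, which also list the projective images used in
Lemma~\ref{lem:seeds}. Codegrees are shown for the eight groups that are not
well-generated.

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{@{}llllrl@{}}
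\toprule
$W$&Degrees&Codegrees&$K_W$&$M$&$R$\\
\midrule
$G_4$&$4,6$&&$\Q(\zeta_3)$&6&$1,3$\\
$G_5$&$6,12$&&$\Q(\zeta_3)$&6&$1$\\
$G_6$&$4,12$&&$\Q(\zeta_{12})$&12&$1,9$\\
$G_7$&$12,12$&$0,12$&$\Q(\zeta_{12})$&12&$1$\\
$G_8$&$8,12$&&$\Q(i)$&12&$1,5$\\
$G_9$&$8,24$&&$\Q(\zeta_8)$&24&$1,17$\\
$G_{10}$&$12,24$&&$\Q(\zeta_{12})$&12&$1$\\
$G_{11}$&$24,24$&$0,24$&$\Q(\zeta_{24})$&24&$1$\\
$G_{12}$&$6,8$&$0,10$&$\Q(\sqrt{-2})$&24&$1,11,17,19$\\
$G_{13}$&$8,12$&$0,16$&$\Q(\zeta_8)$&24&$1,17$\\
$G_{14}$&$6,24$&&$\Q(\zeta_3,\sqrt{-2})$&24&$1,19$\\
$G_{15}$&$12,24$&$0,24$&$\Q(\zeta_{24})$&24&$1$\\
$G_{16}$&$20,30$&&$\Q(\zeta_5)$&30&$1,11$\\
$G_{17}$&$20,60$&&$\Q(\zeta_{20})$&60&$1,41$\\
$G_{18}$&$30,60$&&$\Q(\zeta_{15})$&30&$1$\\
$G_{19}$&$60,60$&$0,60$&$\Q(\zeta_{60})$&60&$1$\\
$G_{20}$&$12,30$&&$\Q(\zeta_3,\sqrt5)$&30&$1,19$\\
$G_{21}$&$12,60$&&$\Q(\zeta_{12},\sqrt5)$&60&$1,49$\\
$G_{22}$&$12,20$&$0,28$&$\Q(i,\sqrt5)$&60&$1,29,41,49$\\
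$G_{23}=H_3$&$2,6,10$&&$\Q(\sqrt5)$&10&$1,5,9$\\
$G_{24}$&$4,6,14$&&$\Q(\sqrt{-7})$&14&$1,9,11$\\
$G_{25}$&$6,9,12$&&$\Q(\zeta_3)$&6&$1$\\
$G_{26}$&$6,12,18$&&$\Q(\zeta_3)$&6&$1$\\
$G_{27}$&$6,12,30$&&$\Q(\zeta_3,\sqrt5)$&30&$1,19,25$\\
$G_{28}=F_4$&$2,6,8,12$&&$\Q$&6&$1,5$\\
$G_{29}$&$4,8,12,20$&&$\Q(i)$&20&$1,9,13,17$\\
$G_{30}=H_4$&$2,12,20,30$&&$\Q(\sqrt5)$&30&$1,11,19,29$\\
$G_{31}$&$8,12,20,24$&$0,12,16,28$&$\Q(i)$&60&$1,13,17,29,37,41,49,53$\\
$G_{32}$&$12,18,24,30$&&$\Q(\zeta_3)$&30&$1,7,13,19$\\
$G_{33}$&$4,6,10,12,18$&&$\Q(\zeta_3)$&6&$1$\\
$G_{34}$&$6,12,18,24,30,42$&&$\Q(\zeta_3)$&42&$1,13,19,25,31,37$\\
$G_{35}=E_6$&$2,5,6,8,9,12$&&$\Q$&6&$1,5$\\
$G_{36}=E_7$&$2,6,8,10,12,14,18$&&$\Q$&6&$1,5$\\
$G_{37}=E_8$&$2,8,12,14,18,20,24,30$&&$\Q$&30&$1,7,11,13,17,19,23,29$\\
\bottomrule
\end{tabular}
\medskip
\caption{The exceptional groups. For $k$ prime to $|W|$, the pair
$(p,(V^*)^{\sigma_k})$ is posh exactly when $(p\bmod M)\in kR$.}
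\label{tab:main}
\end{table}

\clearpage
\end{document}
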